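\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tor}{\operatorname{Tor}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The Kemper--Malle conjecture]
{An elementary proof of\\ the Kemper--Malle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50; Secondary 13A35}
\keywords{modular invariant theory, Kemper--Malle conjecture, pseudoreflection, Frobenius map, Lech independence}

\begin{document}
\begin{abstract}
We give a short proof, without homological algebra, of the Kemper--Malle conjecture on polynomial rings of modular invariants, which was recently settled by Y.~Chen. Expanding linear relations in a basis and applying the Frobenius map shows directly that a minimal set of generating invariants is algebraically independent.
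\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Shephard--Todd \cite{ST54}, Chevalley \cite{Che55} and Serre \cite{Serre68}, the nonmodular finite linear groups with a polynomial ring of invariants are exactly those generated by pseudoreflections. When the characteristic divides the group order, Serre \cite{Serre68} found two necessary conditions: the group must be generated by pseudoreflections, and the pointwise stabilizers of subspaces must themselves have polynomial invariants. Kemper and Malle \cite{KM97} used the classification of irreducible pseudoreflection groups to show that these conditions, imposed on nonzero subspaces, are sufficient for irreducible representations. Their sufficiency in general became known as the Kemper--Malle conjecture. It was verified in dimension three by Stepanov \cite{Step16} and Shchigolev--Stepanov \cite{SS18}, and for subgroups of $\mathrm{SL}(V)$ by Braun \cite{Braun24}. Chen \cite{Chen26} recently proved the full conjecture by a homological method. The purpose of this note is to give an elementary proof.

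Throughout, $k$ is an arbitrary field of characteristic $p>0$, $V$ is a $k$-vector space of dimension $n\geq1$, and $G\leq\GL(V)$ is finite. Put $S=k[V]=k[x_1,\ldots,x_n]$ and $S_+=(x_1,\ldots,x_n)$. We denote the stabilizer of a vector $v$ by $G_v$ and the pointwise stabilizer of a subspace $U$ by $G_U$. An element of $G$ is a pseudoreflection if its fixed space is a hyperplane.

\begin{theorem}[Chen {\cite[Theorem~1.1]{Chen26}}]\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item The ring $S^G$ is polynomial.
\item Pseudoreflections generate $G$, and $S^{G_U}$ is polynomial for all subspaces $0\ne U\subseteq V$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is Serre's result \cite{Serre68} (see also \cite[Theorem~B(a)]{Kemper02}), which we quote, as Chen does. The conjecture is the converse, and we deduce it from a statement that does not mention pseudoreflections.

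\begin{theorem}\label{thm:generation}
Suppose that $G$ is generated by subgroups $H_1,\ldots,H_t$ such that every $S^{H_j}$ is polynomial and $p\nmid[G:H_1]$. Then $S^G$ is polynomial.
\end{theorem}

Given Serre's result, Theorem~\ref{thm:generation} is equivalent to the characteristic $p$ case of Chen's relative criterion \cite[Theorem~1.2]{Chen26}, which Notbohm \cite[Proposition~2.5]{Notbohm99} had stated with an incomplete proof. Our contribution is therefore the argument. Chen shows that $\Tor_1^{S^G}(k,S)$ vanishes, using flat base change, divided differences and averaging. It follows that $S$ is free over $S^G$. Polynomiality then comes from faithfully flat descent of regularity, which rests on the Auslander--Buchsbaum--Serre theorem. The proof below needs no $\Tor$, no divided differences and no theory of regular rings, and it does not pass through freeness of $S$ over $S^G$. Its main tool is the expansion of a linear relation in a basis, carried out over the rings $S^{H_j}$ and over the rings of $p^e$-th powers.

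Two steps are taken from \cite{Chen26}: the choice of a stabilizer containing a Sylow $p$-subgroup, and averaging over its cosets modulo $S_+$. Averaging over cosets was used earlier by Campbell, Hughes and Pollack \cite{CHP91}. The study of linear relations among invariants goes back to Chevalley \cite{Che55}; compare also Kac and Peterson \cite{KP85}. Lemma~\ref{lem:frobenius}, which we prove in full, is a special case of a theorem of Ferrand \cite{Fer67} and Vasconcelos \cite{Vas67}. Our proof of it adapts Lech's manipulation of independent elements \cite{Lech64} and Kunz's application of them to the Frobenius map \cite{Kunz69}; see also Meng \cite[\S3]{Meng21}.

\section{The Kemper--Malle criterion}
We use two textbook facts about a finite group $H\leq\GL(V)$ \cite[\S\S1.3 and~4.3]{Benson93}, both of which are also used in \cite{Chen26}. First, $S^H$ is a finitely generated $k$-algebra. Second, if $S^H$ is polynomial, then $S$ is a free $S^H$-module. The latter is an instance of the freeness of $S$ over the algebra generated by any homogeneous system of parameters.

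A \emph{relation} among elements $f_1,\ldots,f_r$ of a commutative ring $A$ is a tuple $(a_1,\ldots,a_r)\in A^{\oplus r}$ with $\sum_i a_if_i=0$. The $f_i$ are \emph{Lech-independent} in $A$ if the entries of every relation lie in the ideal $(f_1,\ldots,f_r)$.

\begin{lemma}\label{lem:basis}
If $S$ is free over a subring $B$ containing $f_1,\ldots,f_r$, then the $S$-module of relations among the $f_i$ is generated by relations with entries in $B$.
\end{lemma}

\begin{proof}
Expand the entries of a relation in a $B$-basis $(e_\lambda)$ of $S$, say $a_i=\sum_\lambda b_{i\lambda}e_\lambda$. Then $\sum_i b_{i\lambda}f_i=0$ for every $\lambda$.
\end{proof}

\begin{lemma}\label{lem:frobenius}
Lech-independent homogeneous elements $f_1,\ldots,f_r$ of positive degree in $S$ are algebraically independent over $k$.
\end{lemma}

\begin{proof}
Let $q$ be a power of $p$. The ring $S$ is free over its subring $k^q[x_1^q,\ldots,x_n^q]$ of $q$-th powers. By Lemma~\ref{lem:basis}, the relations among $f_1^q,\ldots,f_r^q$ are generated by those of the form $(a_1^q,\ldots,a_r^q)$. For such a relation, $\sum_i a_if_i=0$, so $a_i\in(f_1,\ldots,f_r)$ and $a_i^q\in(f_1^q,\ldots,f_r^q)$. Thus $f_1^q,\ldots,f_r^q$ are Lech-independent, and it is enough to establish the following.

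\smallskip
\emph{Claim.} Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a commutative graded $k$-algebra, and let $f_i\in A_{d_i}$ with $d_i\geq1$. If $f_1^q,\ldots,f_r^q$ are Lech-independent for infinitely many $q$, then $f_1,\ldots,f_r$ are algebraically independent.
\smallskip

We use induction on $r$, the case $r=0$ being trivial, and let $q$ range over the given exponents. If $af_1=0$, then $af_1^q=0$, so $a\in(f_1^q,\ldots,f_r^q)$. Taking $q$ larger than all degrees occurring in $a$ gives $a=0$. Hence $f_1$ is a nonzerodivisor.

Next we check that $f_2^q,\ldots,f_r^q$ are Lech-independent in $A/(f_1)$. Suppose that
\begin{equation}\label{eq:lift}
af_1+\sum_{i\geq2}a_if_i^q=0.
\end{equation}
Multiplying by $f_1^{q-1}$ gives a relation among $f_1^q,\ldots,f_r^q$ with first entry $a$, so $a=\sum_{i\geq1}b_if_i^q$ for some $b_i\in A$. Now \eqref{eq:lift} reads
\[
(b_1f_1)f_1^q+\sum_{i\geq2}(a_i+b_if_1)f_i^q=0,
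\]
and Lech independence gives $a_i\in(f_1,f_2^q,\ldots,f_r^q)$, as required.

By induction, $f_2,\ldots,f_r$ are algebraically independent modulo $f_1$. If $F\in k[y_1,\ldots,y_r]$ were a nonzero polynomial of least degree with $F(f_1,\ldots,f_r)=0$, it would therefore be divisible by $y_1$. As $f_1$ is a nonzerodivisor, $F/y_1$ would also vanish at $(f_1,\ldots,f_r)$, a contradiction.
\end{proof}

It remains to show that a minimal set of generating invariants is Lech-independent.

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $f_1,\ldots,f_r$ be a minimal set of homogeneous generators of the $k$-algebra $S^G$. Let $I$ be the ideal they generate in $S$, and $Z\subseteq S^{\oplus r}$ the module of relations among them. The group $G$ acts on $Z$ entrywise and preserves $S_+Z$. Lemma~\ref{lem:basis} with $B=S^{H_j}$ shows that $Z^{H_j}$ generates $Z$, so
\begin{equation}\label{eq:local}
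Z=Z^{H_j}+S_+Z\qquad(1\leq j\leq t).
\end{equation}
Thus every $H_j$, and hence $G$, acts trivially on $Z/S_+Z$. Each $z\in Z^{H_1}$ is therefore congruent modulo $S_+Z$ to its average
\[
\frac1{[G:H_1]}\sum_{gH_1\in G/H_1}gz\in Z^G.
\]
Combined with \eqref{eq:local} for $j=1$, this gives $Z=Z^G+S_+Z$.

Let $(a_1,\ldots,a_r)\in Z^G$. If some $a_l$ had a nonzero constant term, the component of degree $\deg f_l$ of the equation $\sum_i a_if_i=0$ would express $f_l$ as a polynomial in the other generators, contrary to minimality. So the $a_i$ are invariants without constant term, and they lie in $I$.

We now have $Z\subseteq I^{\oplus r}+S_+Z$, and by iteration $Z\subseteq I^{\oplus r}+S_+^NZ$ for all $N$. Since $I$ is homogeneous, $Z\subseteq I^{\oplus r}$. The $f_i$ are thus Lech-independent in $S$, and they are algebraically independent by Lemma~\ref{lem:frobenius}.
\end{proof}

The conjecture is the case in which the $H_j$ are the stabilizers of the nonzero vectors.

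\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Serre's result, only (ii)$\Rightarrow$(i) needs proof. If $n=1$, then $S^G=k[x_1^{|G|}]$. If $n\geq2$, every pseudoreflection fixes a nonzero vector, so the subgroups $G_v=G_{kv}$ with $v\ne0$ generate $G$. All of them have polynomial invariants by (ii). One of them has index prime to $p$, because a Sylow $p$-subgroup of $G$ fixes a nonzero vector, as does any finite $p$-group in characteristic $p$. Theorem~\ref{thm:generation} now gives (i).
\end{proof}

Pseudoreflections entered only through the fact that they have eigenvalue $1$ when $n\geq2$. Theorem~\ref{thm:generation} also yields Chen's relative criterion in characteristic $p$: if $G$ is generated by pseudoreflections and some subgroup $H$ of index prime to $p$ has polynomial invariants, then so does $G$. Take $H_1=H$, and let the remaining $H_j$ be the cyclic groups generated by the pseudoreflections of $G$. The invariant ring of such a cyclic group is well known to be polynomial, generated by $n-1$ fixed linear forms and the orbit product of one further linear form.

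\end{document}
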